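\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{\bf On-Line Choice Number of Complete Multipartite Graphs: Sharp Bounds for All $m$ and $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K_{m\star k}$ be the complete multipartite graph with $k$ parts of size $m$. We prove that its on-line choice number is $\log_{k/(k-1)}m+O(k)$ for all $m\geq1$ and $k\geq2$, with an absolute implied constant. The main theorem has the following consequences. (1) For $t\geq k$, the least order of a $k$-colorable graph that is not on-line $t$-choosable is $\Theta\big(k(\frac{k}{k-1})^t\big)$. (2) Every graph $G$ with independence number $m$ has on-line choice number at most $(1+\ln m)\chi(G)+1$, and the coefficient is optimal up to an additive constant. (3) For every fixed graph with an edge, the on-line choice number of its $m$-fold blow-up is determined, up to an additive constant, by $m$ and the fractional chromatic number.
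\end{abstract}

\section{Introduction}

The on-line form of list coloring is due to Schauz \cite{Schauz} and Zhu \cite{Zhu}. We describe it with tokens.

\begin{definition}
Let $G$ be a graph in which each vertex $v$ holds $f(v)\geq1$ tokens. In each round Alice marks a nonempty set of uncolored vertices, and Bob colors an independent subset of it. Every marked vertex that remains uncolored then loses one token. Alice wins if an uncolored vertex has no token left, and Bob wins if all vertices get colored.
\end{definition}

The graph $G$ is \emph{on-line $f$-choosable} if Bob can force a win. The \emph{on-line choice number} $\chi_p(G)$, also called the paint number, is the least $t$ for which he can do so with $t$ tokens on every vertex. It is monotone under taking subgraphs and is at least the choice number $\chi_\ell(G)$.

A graph with chromatic number $k$ and independence number $m$ is a subgraph of $K_{m\star k}$. The largest on-line choice number of such a graph is therefore $\chi_p(K_{m\star k})$. The corresponding question for the choice number was first studied by Erd\H{o}s, Rubin and Taylor \cite{ERT}. Alon \cite{Alon92} proved that $\chi_\ell(K_{m\star k})=\Theta(k\log m)$, and the leading term as $m\to\infty$ is known from \cite{GK,Alon20}.

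Less is known on-line. Zhu \cite{Zhu} showed that $\chi_p(G)\leq\chi(G)\ln|V(G)|+1$. For $K_{m\star k}$ this gives $k\ln(mk)+1$, which is not linear in $k$. Kozik, Micek and Zhu \cite{KMZ} proved that $\chi_p(K_{3\star k})\leq\frac32k$. Chang, Chen, Guo and Huang \cite{CCGH} extended their strategy to every $m\geq3$ and obtained
\begin{equation}\label{old}
\chi_p(K_{m\star k})\leq\Big(m+\frac12-\sqrt{2m-2}\Big)k .
\end{equation}
This bound is linear in $k$, but its coefficient grows like $m$ rather than $\log m$.

The closest earlier result concerns two parts. Duraj, Gutowski and Kozik \cite{DGK} proved that $\chi_p(K_{m,m})=\log_2m+O(1)$. This precision was enough to show that $\chi_p-\chi_\ell$ is unbounded. Bradshaw et al.\ \cite{Bradshaw} carried a strategy from \cite{DGK} over to $k\geq3$ parts, with the emphasis on $m$ large compared with $k$.

This paper gives one formula for the whole range of parameters:
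\begin{equation}\label{new}
\log_{k/(k-1)}m-ck\ \leq\ \chi_p(K_{m\star k})\ \leq\ \log_{k/(k-1)}m+k+1
\qquad(m\geq1,\ k\geq2),
\end{equation}
where $c$ is an absolute constant. The case $k=2$ is the theorem of \cite{DGK}, and the case $m=1$ shows that an error of order $k$ is unavoidable. Section 2 proves (\ref{new}) in a form that covers blow-ups of arbitrary graphs. Section 3 derives the consequences.

Bob's strategy uses a weight function, a standard device in this subject \cite{AD,DGK,Zhu}. We change the usual exponential weight on vertices with fewer than $k$ tokens, which saves about $k\ln k$ tokens. Most of the work is in Alice's strategy. She attaches prices to the rounds and then plays against each part separately. One step, Proposition \ref{round}, rounds a random process deterministically, in the spirit of the liar game strategies of Spencer \cite{Spencer} and of Cooper and Ellis \cite{CE}.

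\section{Main Result}

We first fix some notation. The \emph{blow-up} $H(m)$ of a graph $H$ is obtained by replacing each vertex with an independent set of size $m$, called a \emph{class}, and each edge with a complete bipartite graph. Thus $K_k(m)=K_{m\star k}$. A \emph{fractional coloring} gives nonnegative weights to the independent sets so that each vertex is covered with weight at least $1$. Its least possible total weight is the \emph{fractional chromatic number} $\chi_f$. We have $\chi_f\leq\chi$, $\chi_f(K_k)=k$ and $\chi_f(H(m))=\chi_f(H)$. By averaging over an optimal fractional coloring, every set $U$ of nonnegatively weighted vertices of $G$ has an independent subset carrying at least a $1/\chi_f(G)$ fraction of the weight of $U$.

In this section $k\geq2$ is a real number, and
\[
q=\frac{k}{k-1},\qquad \kappa=\lceil k\rceil,\qquad \mu=\frac{\kappa}{k-1},\qquad Q=q^{\kappa}.
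\]
We have $\kappa/k\leq3/2$ and $2\leq q^{k-1}\leq e$, and therefore
\begin{equation}\label{const}
1<\mu\leq3,\qquad 2^\mu\leq Q\leq e^3 .
\end{equation}
Also $1/\ln q\leq k$.

We begin with Bob. Define $\omega$ on the positive integers by
\[
\omega(1)=1,\qquad \omega(x)=\Big(1-\frac1{\min\{x,k\}}\Big)\omega(x-1)\quad(x\geq2).
\]
With $h=\lfloor k\rfloor$, this means that $\omega(x)=1/x$ for $x\leq h$ and $\omega(x)=q^{h-x}/h$ for $x\geq h$.

\begin{proposition}\label{bob}
If $\chi_f(G)\leq k$ and $\sum_{v\in V(G)}\omega(f(v))\leq1$, then $G$ is on-line $f$-choosable.
\end{proposition}

\begin{proof}
We use induction on $|V(G)|$. Give $v$ the weight $\omega(f(v))$, and write $w(U)$ for the weight of a set $U$. A vertex with one token has weight $1$, so it would be the only vertex, and Bob wins. We may thus assume that $f\geq2$.

When Alice marks $U$, Bob colors an independent set $I\subseteq U$ of maximum weight. Let $j$ be the smaller of $k$ and $\min_{v\in U}f(v)$. We claim that $w(I)\geq w(U)/j$. If $j=k$, this follows from $\chi_f(G)\leq k$. If $j<k$, then $U$ contains a vertex of weight $1/j$, while $w(U)\leq1$.

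For $x\geq2$ we have $\omega(x-1)-\omega(x)=\omega(x)/(\min\{x,k\}-1)$. Hence the weight of $U\setminus I$ grows by at most
\[
\frac{w(U)-w(I)}{j-1}\leq w(I).
\]
So the total weight of the uncolored vertices is still at most $1$, and each of them still has a token. Since $I\neq\emptyset$, the induction hypothesis applies.
\end{proof}

For Alice we introduce a game on a single class, whose vertices we call \emph{chips}.

\begin{definition}
The \emph{price game} is given by a list of positive prices $\pi_1,\pi_2,\ldots,\pi_r$, a budget $B$, and a set of chips with tokens. In round $i$ Alice marks a set of chips, which may be empty. Bob may \emph{buy} the round for $\pi_i$, in which case the marked chips are removed. Otherwise each marked chip loses a token. Bob may pay at most $B$ in total. Alice wins if some chip runs out of tokens.
\end{definition}

\begin{proposition}\label{reduce}
Suppose that Alice can win the price game with $m$ chips of $t$ tokens each and budget $B=\frac1k\sum_i\pi_i$. If $\chi_f(H)\geq k$, then $H(m)$ is not on-line $t$-choosable.
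\end{proposition}

\begin{proof}
Alice runs a separate copy of her strategy in each class. In round $i$ she marks the union of the prescribed sets, and she skips the round if this union is empty. If Bob colors a vertex in some class, she records that this class has bought round $i$, and treats all its marked vertices as removed. She abandons a class once its payments exceed $B$.

The classes that buy round $i$ form an independent set $I_i$ of $H$. Suppose that every class pays more than $B$, and let $B'>B$ be the least amount paid. Giving $I_i$ the weight $\pi_i/B'$ yields a fractional coloring of $H$ of total weight $kB/B'<k$, a contradiction. So some class keeps to the budget, and in that class an uncolored vertex runs out of tokens.
\end{proof}

Suppose that each chip is marked in a uniformly random set of $\tau$ out of $N$ rounds. It then avoids $b$ prescribed rounds with probability $\binom{N-b}{\tau}/\binom N\tau$. The next proposition shows that Alice can nearly match the resulting expectation even though Bob chooses his rounds adaptively. A \emph{pile} is any set of chips, and a chip \emph{survives} if it is not removed.

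\begin{proposition}\label{round}
Let $0\leq\tau\leq N$. Alice has a rule for marking a pile of $n$ chips during $N$ consecutive rounds with the following property. Every surviving chip is marked exactly $\tau$ times, and if Bob buys $b$ of these rounds, then the number of survivors is at least
\[
n\,\frac{\binom{N-b}{\tau}}{\binom N\tau}-b .
\]
\end{proposition}

\begin{proof}
Let the \emph{quota} $x_v$ of a chip $v$ be $\tau$ minus the number of times it has been marked. When $M$ rounds remain, Alice marks every chip of quota $M$ and no chip of quota $0$. This keeps all quotas between $0$ and the number of remaining rounds. She lists the other chips as $v_1,\ldots,v_s$ in nondecreasing order of quota. She marks them so that, for each $i$, exactly $\lceil\sum_{l\leq i}x_{v_l}/M\rceil$ of the first $i$ are marked. This is possible because each summand lies between $0$ and $1$.

Let $\varepsilon_v$ be $1$ if $v$ is marked and $0$ otherwise. All partial sums of the numbers $\varepsilon_{v_i}-x_{v_i}/M$ lie in $[0,1)$. Summation by parts therefore gives
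\begin{equation}\label{abel}
0\leq\sum_{i=1}^s\Big(\varepsilon_{v_i}-\frac{x_{v_i}}M\Big)g(x_{v_i})\leq1
\end{equation}
for every nonincreasing function $g:\{1,\ldots,M-1\}\to[0,1]$.

Now fix a completed play. Suppose that Bob bought $\beta$ of the last $M$ rounds, and put
\[
P_M(x)=\frac{\binom{M-\beta}{x}}{\binom Mx}=\frac{\binom{M-x}{\beta}}{\binom M\beta}.
\]
This is the probability that a random $x$-subset of the last $M$ rounds contains no bought round. Let $\Phi_M$ be the sum of $P_M(x_v)$ over the chips present when $M$ rounds remain. Then $\Phi_N=n\binom{N-b}{\tau}/\binom N\tau$, and $\Phi_0$ is the number of survivors. We compare $\Phi_{M-1}$ with $\Phi_M$. Chips of quota $0$ or $M$ contribute equally to both.

If the current round is bought, then $P_M(x)=(1-\frac xM)P_{M-1}(x)$. Hence
\[
\Phi_{M-1}-\Phi_M=-\sum_{i=1}^s\Big(\varepsilon_{v_i}-\frac{x_{v_i}}M\Big)P_{M-1}(x_{v_i})\geq-1
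\]
by (\ref{abel}).

If it is not bought, then $P_M(x)=\frac xMP_{M-1}(x-1)+(1-\frac xM)P_{M-1}(x)$. Hence $\Phi_{M-1}-\Phi_M$ is the sum in (\ref{abel}) with
\[
g(x)=P_{M-1}(x-1)-P_{M-1}(x)=\binom{M-1-x}{\beta-1}\Big/\binom{M-1}{\beta},
\]
where $g=0$ if $\beta=0$. This function is nonincreasing with values in $[0,1]$, so $\Phi_{M-1}\geq\Phi_M$.

It follows that $\Phi_0\geq\Phi_N-b$.
\end{proof}

For an integer $a\geq4$, the \emph{block} $\mathcal B(a)$ consists of $N=\kappa a(a^2+3)$ rounds, each of price $k/(\kappa(a^2+3))$. Its total price is $ka$. For an integer $\alpha$ with $0\leq\alpha\leq3a$, to \emph{run} a pile through $\mathcal B(a)$ with parameter $\alpha$ means to apply Proposition \ref{round} with $\tau=\kappa\alpha$. Alice can run several disjoint piles at once by marking the union of the prescribed sets.

\begin{proposition}\label{block}
Suppose that a pile of $n$ chips is run through $\mathcal B(a)$ with parameter $\alpha$, and that Bob pays at most $a-\delta$ in this block, where $-a/2\leq\delta\leq a$. Then the number of survivors is at least
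\[
nQ^{-\alpha}\Big(1+\frac\delta a-\frac6{a^2}\Big)^{\mu\alpha}-3a^3 .
\]
\end{proposition}

\begin{proof}
Bob buys $b\leq\frac\kappa k(a-\delta)(a^2+3)\leq\frac94a(a^2+3)\leq3a^3$ rounds. Put $y=\delta/a-6/a^2$, so that $y>-1$. Since $N-\tau\geq\kappa a^3$,
\[
\frac b{N-\tau}\leq\frac1k\Big(1-\frac\delta a\Big)\Big(1+\frac3{a^2}\Big)\leq\frac{1-y}k<1 .
\]
Therefore
\[
\frac{\binom{N-b}{\tau}}{\binom N\tau}=\prod_{i=0}^{\tau-1}\Big(1-\frac b{N-i}\Big)
\geq\Big(1-\frac{1-y}k\Big)^{\kappa\alpha}
=Q^{-\alpha}\Big(1+\frac y{k-1}\Big)^{(k-1)\mu\alpha}.
\]
Bernoulli's inequality gives $(1+\frac y{k-1})^{k-1}\geq1+y$, and Proposition \ref{round} completes the proof.
\end{proof}

A single block loses a factor of order $a^3$ in the number of chips. To reduce this loss to a constant, we use a sequence of blocks whose sizes decrease rapidly.

Let $K$ be a large absolute integer constant, and put $L=6K^{12}$. For an integer $A\geq K$, define
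\[
A'=\begin{cases}\lfloor A^{1/4}\rfloor&\text{if }A\geq K^4,\\ 0&\text{if }A<K^4.\end{cases}
\]
The price list $\Pi(A)$ consists of $\mathcal B(A-A')$ followed by $\Pi(A')$, where $\Pi(0)$ is empty. Its total price is $kA$.

Bob might profit from paying much less or much more than $A-A'$ in the first block. Alice prepares for each possibility with a small extra pile, so that only nearly proportional spending has to be passed to the induction.

\begin{proposition}\label{alice}
The following holds if $K$ is large enough, independently of $k$. Let $A\geq K$ be an integer, let $D$ be a real number with $|D|\leq A^{1/3}$, and let
\[
n\geq L(1-A^{-1/2})\,Q^Ae^{\mu D}.
\]
Then Alice can win the price game with list $\Pi(A)$, budget $A+D$, and $n$ chips of $\kappa A$ tokens each.
\end{proposition}

\begin{proof}
By (\ref{const}), all implied constants below are absolute. We take $K$ large enough for the finitely many asymptotic inequalities that occur.

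Put $a=A-A'$. Suppose that $|\delta|\leq2A^{1/3}$ and $|\alpha-a|\leq3A^{1/4}$, and let $y=\delta/a-6/a^2$. Then $y=O(A^{-2/3})$, and
\[
\alpha\ln(1+y)=\alpha y+O(\alpha y^2)=\delta+O(A^{-1/3}).
\]
Consequently, if a pile of $n_0$ chips is run through $\mathcal B(a)$ with parameter $\alpha$ and Bob pays at most $a-\delta$, then Proposition \ref{block} gives at least
\begin{equation}\label{step}
(1-A^{-1/4})\,n_0Q^{-\alpha}e^{\mu\delta}-3A^3
\end{equation}
survivors.

We use induction on $A$. If $A<K^4$, then $a=A$, and Alice runs all the chips with parameter $A$. By (\ref{step}) with $\delta=-D$, the number of survivors is at least
\[
L(1-A^{-1/2})(1-A^{-1/4})-3A^3>L/2-3K^{12}=0 .
\]
A survivor has lost all its tokens, so Alice wins.

Now let $A\geq K^4$, so that $A'\geq K$ and $A<(A'+1)^4$. Write $A''=(A')'$ and $a'=A'-A''$. The second block of $\Pi(A)$ is $\mathcal B(a')$, and $A''\leq(A')^{1/4}$. Alice divides the chips into three piles and runs them through $\mathcal B(a)$ as follows:
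\begin{itemize}
\item a \emph{fast} pile of $\lceil n/A\rceil$ chips, with parameter $A$;
\item a \emph{slow} pile of $\lceil n/A\rceil$ chips, with parameter $A-3a'$;
\item a \emph{main} pile of all the other chips, with parameter $a$.
\end{itemize}
Since $n\geq2^Ae^{-3A^{1/3}}\geq A$, the main pile has at least $(1-4/A)n$ chips. Each of the three parameters is within $3A^{1/4}$ of $a$.

Write Bob's remaining budget after this block as $A'+D'$, where $D'\geq-A'$. Put
\[
D^*=\min\{D',(A')^{1/3}\},\qquad\delta=D^*-D .
\]
Bob has paid $a-(D'-D)\leq a-\delta$, and $|\delta|\leq A'+A^{1/3}\leq2A^{1/3}$. By (\ref{step}), a pile of at least $\lambda n$ chips run with parameter $\alpha$ leaves at least
\begin{equation}\label{left}
\lambda L(1-A^{-1/2})(1-A^{-1/4})\,Q^{A-\alpha}e^{\mu D^*}-3A^3
\end{equation}
survivors, each with $\kappa(A-\alpha)$ tokens. Note that $L(1-A^{-1/2})(1-A^{-1/4})\geq1$. Alice now chooses one pile according to $D'$ and ignores the other two.

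\medskip
{\bf Case 1: $D'>(A')^{1/3}$.}
By (\ref{left}), the number of survivors in the fast pile is at least
\[
\frac1A\exp\big((A')^{1/3}\big)-3A^3 .
\]
This is positive because $A<(A'+1)^4$ and $A'\geq K$. These chips have no tokens, so Alice has won.

\medskip
{\bf Case 2: $|D'|\leq(A')^{1/3}$.}
Here $D^*=D'$. Put $Z=Q^{A'}e^{\mu D'}$. By (\ref{const}),
\[
Z\geq2^{A'}\exp\big(-3(A')^{1/3}\big)\geq3A^4,
\]
so $3A^3\leq LZ/A$. By (\ref{left}), the number of survivors in the main pile is at least
\begin{align*}
LZ\Big[\Big(1-\frac4A\Big)(1-A^{-1/2})(1-A^{-1/4})-\frac1A\Big]
&\geq LZ(1-2A^{-1/4})\\
&\geq LZ\big(1-(A')^{-1/2}\big).
\end{align*}
The last inequality holds because $(A')^{-1/2}\geq A^{-1/8}$. Each survivor has $\kappa A'$ tokens, the remaining list is $\Pi(A')$, and the remaining budget is $A'+D'$. Alice wins by the induction hypothesis.

\medskip
{\bf Case 3: $D'<-(A')^{1/3}$.}
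Put $E=-D'$, so that $(A')^{1/3}<E\leq A'$, and let $Y=Q^{3a'}e^{-\mu E}$. By (\ref{const}) and $a'\geq0.9A'$,
\[
Y\geq\big(8^{a'}e^{-A'}\big)^{\mu}\geq e^{A'/2}\geq6A^4 .
\]
By (\ref{left}), the slow pile has at least $Y/A-3A^3\geq Y/(2A)$ survivors, each with $3\kappa a'$ tokens. Alice runs them through the second block $\mathcal B(a')$ with parameter $3a'$.

In that block Bob can pay at most $A'-E=a'-\delta'$, where $\delta'=E-A''$ and $0\leq\delta'\leq a'$. Let $y'=\delta'/a'-6/(a')^2$. Since $A''+6/a'\leq0.1(A')^{1/3}<0.1E$, we have $0.9E/a'\leq y'\leq1$. As $1+z\geq2^z$ for $0\leq z\leq1$, it follows that
\[
(1+y')^{3\mu a'}\geq2^{2.7\mu E}\geq e^{1.8\mu E}.
\]
By Proposition \ref{block}, the number of survivors after the second block is at least
\[
\frac{Y}{2A}\,Q^{-3a'}e^{1.8\mu E}-3(a')^3\geq\frac1{2A}\exp\big(0.8(A')^{1/3}\big)-3A^3>0 .
\]
These chips have no tokens, so Alice wins.
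\end{proof}

The two strategies together give the main theorem.

\begin{theorem}\label{main}
There is an absolute constant $C\geq1$ such that the following statements hold for every real $k\geq2$, with $q=k/(k-1)$ and $h=\lfloor k\rfloor$.
\begin{enumerate}
\item[(i)] If $G$ has $n\geq h$ vertices and $\chi_f(G)\leq k$, then $\chi_p(G)\leq h+\lceil\log_q(n/h)\rceil$.
\item[(ii)] If $\chi_f(H)\geq k$ and $m\geq1$, then $\chi_p(H(m))>\log_q(m/C)$.
\end{enumerate}
In particular, for all integers $m\geq1$ and $k\geq2$,
\[
\log_qm-k\ln C<\chi_p(K_{m\star k})\leq k+\lceil\log_qm\rceil .
\]
\end{theorem}

\begin{proof}
(i) For $t=h+\lceil\log_q(n/h)\rceil$ we have $n\,\omega(t)=nq^{h-t}/h\leq1$. Apply Proposition \ref{bob}.

(ii) Let $C=Le^{3K}$ and $t=\lfloor\log_q(m/C)\rfloor$. We may assume that $t\geq1$. Put $A=\max\{K,\lceil t/\kappa\rceil\}$. Then $\kappa A\geq t$, and (\ref{const}) gives
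\[
LQ^A\leq LQ^Kq^t\leq Cq^t\leq m .
\]
By Proposition \ref{alice} with $D=0$, Alice wins the price game on $\Pi(A)$ with $m$ chips of $\kappa A$ tokens each and budget $A$. This budget is $1/k$ of the total price. Proposition \ref{reduce} now gives $\chi_p(H(m))>\kappa A\geq t$, and hence $\chi_p(H(m))\geq t+1>\log_q(m/C)$.

For the last statement, take $G=K_{m\star k}$ and $H=K_k$, and use $1/\ln q\leq k$.
\end{proof}

The constant $C$ produced by this proof is very large, and we have not tried to reduce it.

\section{Consequences of Theorem \ref{main}}

How small can a $k$-colorable graph be if it is not on-line $t$-choosable? Let $n(k,t)$ denote the least order of such a graph. Duraj, Gutowski and Kozik \cite{DGK} showed in effect that $n(2,t)=\Theta(2^t)$. Theorem \ref{main} determines $n(k,t)$ up to a factor that depends on neither variable.

\begin{corollary}
For all integers $t\geq k\geq2$,
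\[
\frac k4\Big(\frac k{k-1}\Big)^t<n(k,t)\leq2Ck\Big(\frac k{k-1}\Big)^t .
\]
\end{corollary}

\begin{proof}
A $k$-colorable graph with $n\leq kq^{t-k}$ vertices satisfies $n\,\omega(t)\leq1$, so it is on-line $t$-choosable by Proposition \ref{bob}. Since $q^k\leq4$, the lower bound follows. For the upper bound, apply Theorem \ref{main}(ii) to $K_{m\star k}$ with $m=\lceil Cq^t\rceil$.
\end{proof}

The next corollary is the on-line form of Alon's upper bound \cite{Alon92}. It replaces $\ln n$ by $1+\ln(n/\chi)$ in Zhu's bound \cite{Zhu}, and its coefficient of $k$ is smaller than the one in (\ref{old}) for every $m\geq5$.

\begin{corollary}\label{alpha}
If $G$ has $n$ vertices, chromatic number $k\geq2$ and independence number $m$, then
\[
\chi_p(G)\leq\Big(1+\ln\frac nk\Big)k+1\leq(1+\ln m)k+1 .
\]
\end{corollary}

\begin{proof}
Use Theorem \ref{main}(i), together with $1/\ln q\leq k$ and $n\leq mk$.
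\end{proof}

Keszegh and Zhu \cite{KZ} gave upper bounds on the on-line choice number of lexicographic products. When the second factor is edgeless, the product is a blow-up, and we obtain the value up to an additive constant.

\begin{corollary}
Let $H$ be a fixed graph with at least one edge. Then
\[
\chi_p(H(m))=\frac{\ln m}{\ln\frac{\chi_f(H)}{\chi_f(H)-1}}+O_H(1).
\]
\end{corollary}

\begin{proof}
Apply both parts of Theorem \ref{main} with $k=\chi_f(H)=\chi_f(H(m))\geq2$.
\end{proof}

For example, $\chi_p(C_5(m))=\log_{5/3}m+O(1)$.

Finally we return to the setting of \cite{CCGH}, in which $m$ is fixed and $k$ grows. Here the optimal coefficient of $k$ exists as a limit, and Corollary \ref{alpha} attains it up to an additive constant.

\begin{theorem}
For every $m\geq1$, the limit $c_m=\lim_{k\to\infty}\chi_p(K_{m\star k})/k$ exists, and
\[
\ln m-\ln C\leq c_m\leq\ln m+1 .
\]
\end{theorem}

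\begin{proof}
Since $k\ln q\to1$, the two bounds follow from Theorem \ref{main} once the limit is known to exist.

Fix $k_0$ and $0<\varepsilon\leq1$, and let $t=\chi_p(K_{m\star k_0})\geq k_0$. Divide $G=K_{m\star Nk_0}$ into $N$ copies of $K_{m\star k_0}$, and put $T=\lceil(1+\varepsilon)Nt\rceil$. Bob plays the following random strategy, in which every round is either ordinary or special. A vertex becomes \emph{late} if it has been marked in $T$ ordinary rounds without being colored. If Alice marks a late vertex, the round is \emph{special}, and Bob colors one marked late vertex. Otherwise the round is \emph{ordinary}. Bob then chooses one of the $N$ copies uniformly at random. If that copy contains marked vertices, he answers there according to a winning strategy for $t$ tokens, counting only the rounds in which that copy was chosen.

Fix a deterministic strategy for Alice. A vertex can become late only if its copy is chosen in fewer than $t$ of the first $T$ ordinary rounds that mark it. By Chebyshev's inequality, this has probability at most
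\[
\Pr\big[\mathrm{Bin}(T,1/N)<t\big]\leq\frac{T/N}{(T/N-t)^2}\leq\frac2{\varepsilon^2t}.
\]
The expected number of vertices that become late is thus at most $2Nm/\varepsilon^2$. With positive probability the actual number is no larger, and it bounds the number of special rounds. In that event no vertex loses more than $T+2Nm/\varepsilon^2$ tokens.

So Alice has no winning strategy when every vertex has more tokens than this. The game is finite and has perfect information, so Bob has one, and
\[
\chi_p(K_{m\star Nk_0})\leq(1+\varepsilon)Nt+\frac{2Nm}{\varepsilon^2}+2 .
\]
Letting $N\to\infty$ and using monotonicity in $k$, we get
\[
\limsup_{k\to\infty}\frac{\chi_p(K_{m\star k})}k\leq(1+\varepsilon)\frac{\chi_p(K_{m\star k_0})}{k_0}+\frac{2m}{\varepsilon^2k_0}.
\]
Now let $k_0\to\infty$ along a sequence that realizes the lower limit, and then let $\varepsilon\to0$.
\end{proof}

Our results do not give the exact value of $c_m$ for any $m\geq3$. In particular, they do not improve the bounds $\frac43\leq c_3\leq\frac32$, which follow from \cite{Kierstead} and \cite{KMZ}.

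\end{document}
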